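\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\kk{\Bbbk}
\def\ot{\otimes}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbf{P}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\HH{\operatorname{HH}}
\def\Gr{\operatorname{Gr}}
\def\Htr{\operatorname{Htr}}
\def\coker{\operatorname{coker}}
\def\im{\operatorname{im}}
\def\projdim{\operatorname{projdim}}
\def\ad{\operatorname{ad}}

\begin{document}
\title[Twisted Calabi-Yau function skew fields]{Twisted Calabi-Yau function skew fields of graded domains of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

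\begin{abstract}
We prove that the function skew field of every Noetherian connected graded domain of finite global dimension is twisted Calabi-Yau, although the domain itself need not be Gorenstein. More generally, let $D$ be the function skew field of a connected graded domain of type $FP_\infty$ and of finite Gelfand-Kirillov dimension. We show that $\Ext^*_{D^e}(D,D^e)$ has total dimension at most one over $D$. Hence $D$ is twisted Calabi-Yau whenever its Hochschild dimension is finite. No Hopf structure, dualizing complex or $\chi$-condition is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{yz}, X. Yu and Y. Zhang showed that the pointed Hopf algebras $U(\mathcal{D},\lambda)$ of finite Cartan type and their Nichols algebras are Artin-Schelter (AS-) regular, and they computed the Nakayama automorphisms. These algebras are Noetherian domains of polynomial growth and finite global dimension. Their duality is obtained from a filtration whose associated graded algebra is built from a quantum polynomial algebra. Behind results of this kind lies a general question: \emph{do finiteness conditions alone force duality?}

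For Noetherian Hopf algebras this is the question of Brown and Goodearl \cite{bg}, whose status is surveyed in \cite{br}. For connected graded algebras, Stephenson and Zhang proved that a Noetherian algebra of global dimension $3$ is AS-regular \cite{sz2}. In dimension $4$ the answer is negative. Rogalski and Sierra constructed Noetherian Koszul domains of global dimension and Gelfand-Kirillov (GK-) dimension $4$ which are not AS-Gorenstein \cite{rs}.

Our aim is to prove that the answer is positive at the generic point. Let $R$ be a Noetherian connected graded domain of finite global dimension, and let $D$ be either its function skew field or its full quotient division algebra. We show that there are an integer $m$ and an automorphism $\nu$ of $D$ such that
\begin{equation}\label{rigid}
\Ext^i_{D^e}(D,D^e)\cong\begin{cases}0,&i\neq m;\\ D_\nu,&i=m.\end{cases}
\end{equation}
Thus every such noncommutative projective variety has a birational canonical class, given by $\nu$, and Poincar\'e duality holds between the Hochschild homology and cohomology of $D$.

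Division algebras satisfying (\ref{rigid}) were studied by Yekutieli and Zhang \cite{yez}, who called them rigid. Lauritzen and Thomsen have recently used twisted Calabi-Yau division algebras in their work on Artin's problem on left and right dimensions \cite{lt}. The usual way to obtain (\ref{rigid}) is to localize a duality which is already known for $R$. For graded algebras, the general source of such a duality is Van den Bergh's existence theorem \cite{vdb}. It requires the $\chi$-condition, which the algebras of \cite{rs} violate. Our proof uses no duality for $R$. It deduces (\ref{rigid}) from the growth of $R$ by counting dimensions.

Section 1 fixes the notation and recalls the facts that we quote. In Section 2 we resolve the generic point module of $R$ and prove the lemmas on which the count rests.

The count is carried out in Section 3. We take a direct sum of $N=\dim R_r$ copies of the resolution, for a suitable large $r$. After an extension of $D$ and a localization, it can be contracted in a given range of homological degrees by adding a bounded number of generators, of degree $O(r)$. The values of a cocycle on the boundaries of these generators lie in a space of dimension $O(N)$, and they determine its class in $\Ext^n_{D^e}(D,D^e)^{\oplus N}$. Hence $\Ext^n_{D^e}(D,D^e)$ is finite dimensional (Theorem \ref{finite}).

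In Section 4 we deduce the main result, Theorem \ref{main}. It applies to every graded domain of type $FP_\infty$ and finite GK-dimension, with no restriction on the global dimension. It says that either (\ref{rigid}) holds or all the Ext groups vanish. The second possibility is excluded when $D$ has finite Hochschild dimension or finite homological transcendence degree. We do not know whether it ever occurs. Filtered domains are covered by Corollary \ref{filtered}.

The last section relates the theorem to the homological integrals of Hopf algebras and gives examples which show its limits. The Brown-Goodearl question in its full generality is not settled here.

\section{Preliminaries}

We work over an arbitrary field $\kk$, and $\ot$ stands for $\ot_\kk$. The field $\kk$ acts centrally on all algebras and bimodules. For algebras $A$ and $B$, an $(A,B)$-bimodule is called free, injective, and so on, if it is so as a left module over $A\ot B^{op}$. A module is \emph{of type $FP_\infty$} if it has a resolution by finitely generated free modules. If two terms of a short exact sequence are of type $FP_\infty$, then so is the third.

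We identify $A^e$ with the bimodule $A\ot A$, where $a(x\ot y)b=ax\ot yb$. The groups $\Ext^i_{A^e}(M,A^e)$ are bimodules through the \emph{inner} action
$$a\cdot(x\ot y)\cdot b=xb\ot ay.$$
For a division algebra $D$ we write
$$U^i(D)=\Ext^i_{D^e}(D,D^e).$$
Note that the left action of $D$ on $U^i(D)$ comes from the second tensor factor.

\subsection{Graded domains}

A graded algebra $R=\bigoplus_{a\geqslant0}R_a$ is \emph{connected graded} if $R_0=\kk$ and each $R_a$ is finite dimensional. We always assume that $R\neq\kk$.

\begin{defn}
A connected graded algebra $R$ is \emph{of type $FP_\infty$} if $\Tor_i^R(\kk,\kk)$ is finite dimensional for every $i$.
\end{defn}

Equivalently, the trivial left module, or the trivial right module, has a graded resolution by finitely generated free modules. This holds if $R$ is left or right Noetherian, if $R$ is Koszul, or if $R$ has a finite Gr\"obner basis \cite{an}. Such an algebra is finitely generated. So it has finite GK-dimension if and only if $\dim R_a$ is bounded by a polynomial in $a$.

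A domain of finite GK-dimension is left and right Ore \cite[Ch. 4]{kl}. If $R$ is a connected graded domain of finite GK-dimension, inverting its nonzero homogeneous elements gives the graded quotient ring
$$Q=D[t^{\pm1};\sigma].$$
The division algebra $D=Q_0$ is the \emph{function skew field} of $R$. The ring $Q$ is flat over $R$ on both sides. After dividing all degrees by $\deg t$, we may and shall assume that $\deg t=1$. Then $R_a\neq0$ for all large $a$, and each $Q_a$ is one dimensional over $D$ on both sides.

\subsection{Twisted Calabi-Yau division algebras}

An algebra is \emph{homologically smooth} if it has a finite resolution by finitely generated projective bimodules. The \emph{Hochschild dimension} of $A$ is $\projdim_{A^e}A$.

\begin{defn}
A division algebra $D$ is \emph{rigid of dimension $m$} if there is an automorphism $\nu$ of $D$ for which the bimodule isomorphisms (\ref{rigid}) hold. It is \emph{twisted Calabi-Yau of dimension $m$} if it is also homologically smooth.
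\end{defn}

We write CY for Calabi-Yau. Following \cite{yez}, the \emph{homological transcendence degree} $\Htr D$ is the injective dimension of $D^e$ as a module over itself.

We need one fact about extensions of division algebras.

\begin{lem}\label{cohn}
For every division algebra $E$ there are a division algebra $E'\supseteq E$ and an element $x\in E'$ such that the map
$$E\ot E\to E',\qquad u\ot w\mapsto uxw,$$
is injective.
\end{lem}

\begin{proof}
By a theorem of Cohn, the free product $E*_\kk\kk[x]$ is a free ideal ring and embeds in a division algebra \cite[Ch. 5]{co}. Its component of degree one in $x$ is $ExE\cong E\ot E$.
\end{proof}

\section{The generic point module}

In this section and the next, $R$ is a connected graded domain of type $FP_\infty$ and of finite GK-dimension. Its graded quotient ring is $Q$, and $D=Q_0$. Division algebras are placed in degree $0$.

The \emph{generic point module} is the graded $(R,D)$-bimodule $Q_{\geqslant0}$. Let
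$$\cdots\xrightarrow{\ \partial\ }P_1\xrightarrow{\ \partial\ }P_0\to Q_{\geqslant0}\to0$$
be its minimal graded free resolution over $R\ot D^{op}$. The complex $P$ does not include the term $Q_{\geqslant0}$. We write $\Hom(P,Q\ot D)_u$ for the complex of $(R,D)$-bimodule maps of degree $u$. It is a complex of left $D$-spaces, by left multiplication on the second tensor factor.

\begin{lem}\label{point}
\begin{enumerate}
\item[(a)] Each $P_i$ has finite rank. If $R$ has finite global dimension $n$, then $P_i=0$ for $i\geqslant n$.
\item[(b)] The complex $(Q\ot_RP)_0$ is a resolution of $D$ by finitely generated free $D$-bimodules.
\item[(c)] For every $u\in\ZZ$, we have $H^i(\Hom(P,Q\ot D)_u)\cong U^i(D)$ as left $D$-spaces.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The rank of $P_i$ is the right $D$-dimension of $\Tor_i^R(\kk,Q_{\geqslant0})$. Choose a graded free resolution $V_\bullet\ot R$ of $\kk_R$ with each $V_i$ finite dimensional. The Tor group is the $i$-th homology of $V_\bullet\ot Q_{\geqslant0}$. It is bounded below and finite dimensional over $D$ in each degree. In all sufficiently large degrees it agrees with $\Tor_i^R(\kk,Q)$. The latter group is zero, because $Q$ is flat and $R_{\geqslant 1}Q=Q$. So $P_i$ has finite rank.

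If the global dimension is $n$, then $\Tor_i^R(\kk,Q_{\geqslant0})\cong\Tor_{i+1}^R(\kk,Q/Q_{\geqslant0})=0$ for $i\geqslant n$.

(b) By flatness, $Q\ot_RP$ resolves $Q\ot_RQ_{\geqslant0}\cong Q$. Since $Q$ contains a unit of degree one, $M\mapsto M_0$ is an equivalence from graded $(Q,D)$-bimodules to $D$-bimodules. It sends $Q$ to $D$, and every shift of $Q\ot D$ to a free bimodule of rank one.

(c) For $u=0$ this follows from the same equivalence. Right multiplication by a nonzero element of $Q_u$ on the first factor of $Q\ot D$ gives a left $D$-linear isomorphism from $\Hom(P,Q\ot D)_0$ to $\Hom(P,Q\ot D)_u$.
\end{proof}

Put $v(a)=\dim_\kk R_a$, so that $v(a)=0$ for $a<0$. Because $R$ is a domain,
\begin{equation}\label{mono}
v(a+b)\geqslant v(a)\quad\text{whenever }R_b\neq0.
\end{equation}
Fix $d>0$ such that $v(a)/a^d\to0$. We call a positive integer $r$ \emph{good} if $R_r\neq0$ and
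\begin{equation}\label{good}
v(a)\leqslant(1+a/r)^d\,v(r)\quad\text{for all }a\geqslant0.
\end{equation}

\begin{lem}\label{goodexist}
There are infinitely many good integers.
\end{lem}

\begin{proof}
Given $r_0\geqslant 1$, the function $v(a)/a^d$ attains a positive maximum on $\{a\geqslant r_0\}$, say at $r$. By (\ref{mono}), we have $v(a)\leqslant v(a+r)\leqslant((a+r)/r)^dv(r)$.
\end{proof}

At a good integer, the Ore condition holds with a linear bound on the degrees.

\begin{lem}\label{ore}
For every $C$ there is a constant $C'$ with the following property. If $r$ is good and $x,y\in R$ are nonzero homogeneous elements of degree at most $Cr$, then $bx\in Ry$ for some nonzero homogeneous $b\in R$ of degree at most $C'r$.
\end{lem}

\begin{proof}
Let $n_j=r+j(r+\deg x+\deg y)$. If $j\geqslant1$ and $(Rx\cap Ry)_{n_j}=0$, then (\ref{mono}) gives
$$v(n_j)\geqslant v(n_j-\deg x)+v(n_j-\deg y)\geqslant2v(n_{j-1}).$$
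If this happens for all $1\leqslant j\leqslant J$, then $2^J\leqslant(2+J(2C+1))^d$ by (\ref{good}). Choose $J$, depending only on $C$ and $d$, for which this inequality fails. Then $C'=1+J(2C+1)$ has the required property.
\end{proof}

The next lemma is the main tool. It plays the role that Ruzsa's covering lemma plays in additive combinatorics. Its proof perturbs a linear map of maximal rank, an idea which goes back to Flanders \cite{fl} and is familiar in the theory of noncommutative rank \cite{fr}. It is essential that the element $a$ below lies in $V$ itself, and not merely in an extension of scalars of $V$.

\begin{lem}\label{cover}
Let $E$ be a division algebra, $V$ a finite dimensional $\kk$-space, and $Z$ and $M$ finite dimensional right $E$-spaces. Let $V\ot Z\to M$, $a\ot z\mapsto az$, be a right $E$-linear map, and let $c$ be an integer such that
$$c\dim_\kk V>\dim_EM.$$
Then there are a division algebra $E'\supseteq E$, elements $g_1,\dots,g_c\in Z\ot_EE'$, and a nonzero element $a\in V$ such that
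$$aZ\subseteq Vg_1E'+\cdots+Vg_cE'\quad\text{in }M\ot_EE'.$$
\end{lem}

\begin{proof}
For a division algebra $E'\supseteq E$ and $g\in(Z\ot_EE')^c$, consider the right $E'$-linear map
$$\Phi_g:(V\ot E')^c\to M\ot_EE',\qquad(a_j\ot y_j)_j\mapsto\sum_j(a_jg_j)y_j.$$
Its rank is at most $\dim_EM$. Choose $E'$ and $g$ for which the rank $\kappa$ is as large as possible. By the hypothesis on $c$, there is a nonzero $w=(w_1,\dots,w_c)$ in the kernel. We may assume that $w_1\neq0$. Write
$$w_1=\sum_\alpha a_\alpha\ot y_\alpha,$$
where the $a_\alpha\in V$ are nonzero and the $y_\alpha\in E'$ are linearly independent over $\kk$. We claim that $a_\alpha z\in\im\Phi_g$ for all $\alpha$ and all $z\in Z$.

Apply Lemma \ref{cohn} to $E'$ to obtain $E''\supseteq E'$ and $x\in E''$. Let $\tau$ be a central indeterminate. Over the division algebra $E''(\tau)$, replace $g_1$ by $g_1+zx\tau$. This replaces $\Phi_g$ by $\Phi_g+\tau\Psi$, where $\Psi$ is defined over $E''$ and
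$$\Psi(w)=\sum_\alpha(a_\alpha z)\,xy_\alpha.$$
Choose $u_1,\dots,u_\kappa$ whose images form a basis of $\im\Phi_g$. The image of the new map contains the vectors
$$\Phi_g(u_i)+\tau\Psi(u_i)\quad(1\leqslant i\leqslant\kappa),\qquad\Psi(w).$$
If $\Psi(w)\notin(\im\Phi_g)\ot_{E'}E''$, these vectors are independent at $\tau=0$. They are then independent over $E''(\tau)$, which contradicts the maximality of $\kappa$. So $\Psi(w)\in(\im\Phi_g)\ot_{E'}E''$.

Let $\phi:M\ot_EE'\to E'$ be any $E'$-linear form which vanishes on $\im\Phi_g$. Then $\sum_\alpha\phi(a_\alpha z)\,x\,y_\alpha=0$. By the choice of $x$, we get $\sum_\alpha\phi(a_\alpha z)\ot y_\alpha=0$ in $E'\ot E'$. Hence $\phi(a_\alpha z)=0$ for all $\alpha$. This proves the claim, and any $a_\alpha$ can serve as $a$.
\end{proof}

\section{Finiteness of the inverse dualizing bimodules}

Fix a homogeneous basis $B_l$ of each $P_l$. For a good integer $r$ and a division algebra $E\supseteq D$, put
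$$N=v(r),\qquad L=(P\ot_DE)^{\oplus N}.$$
For $e\in B_l$ and $1\leqslant j\leqslant N$, let $e^{(j)}\in L_l$ be the copy of $e$ in the $j$-th summand. Since $P$ resolves $Q_{\geqslant0}$,
\begin{equation}\label{homL}
\dim_EH_l(L)_a\leqslant N\quad\text{for all }l\text{ and }a.
\end{equation}
A free $(R,E)$-bimodule $K$ will be regarded as a subset of $Q\ot_RK$.

The ranks of the terms of $L$ are proportional to $N$. The point of the next proposition is that the constant $C$ is independent of $r$, and hence of $N$.

\begin{prop}\label{cells}
For every $n\geqslant 0$ there is a constant $C$ with the following property. For every good integer $r$, there are a division algebra $E\supseteq D$, a complex $K$ of graded free $(R,E)$-bimodules containing $L$ as a subcomplex, and degree preserving $(Q,E)$-bimodule maps
$$s_l:Q\ot_RL_l\to Q\ot_RK_{l+1},\qquad0\leqslant l\leqslant n,$$
which satisfy the following conditions.
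\begin{enumerate}
\item[(a)] For $0\leqslant l\leqslant n$ we have $K_{l+1}=L_{l+1}\oplus G_l$, where $G_l$ is free on at most $C$ generators, all of one degree $\rho_l$ with $0\leqslant\rho_l\leqslant Cr$. The other terms of $K$ are those of $L$.
\item[(b)] For $0\leqslant l\leqslant n$, the map $\partial s_l+s_{l-1}\partial$ is the inclusion of $Q\ot_RL_l$ in $Q\ot_RK_l$. Here $s_{-1}=0$.
\item[(c)] For $0\leqslant l\leqslant n$ and $e\in B_l$, there is a nonzero homogeneous $a_e\in R$ of degree at most $Cr$ such that $a_es_l(e^{(j)})\in K_{l+1}$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$, starting from $n=-1$ with $E=D$, $K=L$ and $G_{-1}=0$. Suppose that $E$, $K$ and $s_0,\dots,s_{n-1}$ have been constructed. If $P_n=0$, take $G_n=0$, $\rho_n=0$ and $s_n=0$. So assume that $P_n\neq 0$. The constants $C_1,C_2,C_3$ below do not depend on $r$.

Define $\theta:Q\ot_RL_n\to Q\ot_RK_n$ by $\theta(y)=y-s_{n-1}(\partial y)$. Condition (b) for $n-1$ gives $\partial\theta=0$. We have to turn the cycles $\theta(e^{(j)})$ into boundaries.

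We first clear denominators. For $e\in B_n$, write
$$\partial e=\sum_\mu f_\mu e_\mu q_\mu,$$
where $f_\mu\in R$ is nonzero and homogeneous, $e_\mu\in B_{n-1}$ and $q_\mu\in D$. This finite expression does not depend on $r$. Start with $b=1$. For each $\mu$ in turn, apply Lemma \ref{ore} to $bf_\mu$ and $a_{e_\mu}$, and multiply $b$ on the left by the resulting element. We obtain a nonzero homogeneous $b_e\in R$ of degree at most $C_1r$ such that $b_ef_\mu\in Ra_{e_\mu}$ for all $\mu$. By (c),
$$b_e\theta(e^{(j)})=b_ee^{(j)}-\sum_\mu b_ef_\mu\,s_{n-1}(e_\mu^{(j)})\,q_\mu\in K_n\quad\text{for all }j.$$
Recall that $R_a\neq0$ for all large $a$. So, after multiplying each $b_e$ on the left by a suitable element, we may assume that all the elements $b_ee$ have the same degree $\rho_n$, with $0\leqslant\rho_n\leqslant C_2r$.

Let $Z$ be the space of cycles in $(K_n)_{\rho_n}$. It contains all the elements $b_e\theta(e^{(j)})$. Let $M=H_n(K)_{\rho_n+r}$. Left multiplication defines a right $E$-linear map $R_r\ot Z\to M$. The exact sequence $0\to L\to K\to K/L\to0$ gives
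$$\dim_EM\leqslant\dim_EH_n(L)_{\rho_n+r}+\dim_E(G_{n-1})_{\rho_n+r}.$$
The first term is at most $N$, by (\ref{homL}). The second is at most $(2+C_2)^dN$ times the rank of $G_{n-1}$, by (\ref{good}). Hence there is an integer $C_3$ such that
$$\dim_EM<C_3N=C_3\dim_\kk R_r.$$

Apply Lemma \ref{cover} with $V=R_r$ and $c=C_3$. We obtain $E'\supseteq E$, cycles $g_1,\dots,g_c\in Z\ot_EE'$, and $0\neq a\in R_r$. Extend all the data from $E$ to $E'$. Let $G_n$ be free on generators $\gamma_1,\dots,\gamma_c$ of degree $\rho_n$. Add $G_n$ to $K$ in homological degree $n+1$, with $\partial\gamma_i=g_i$. In the enlarged complex, every element of $aZ$ is a boundary.

Put $a_e=ab_e$, and choose homogeneous elements $w_{e,j}\in K_{n+1}$ of degree $\rho_n+r$ such that $\partial w_{e,j}=a_e\theta(e^{(j)})$. Define $s_n$ on the basis of $Q\ot_RL_n$ by
$$s_n(e^{(j)})=a_e^{-1}w_{e,j}.$$
Then $s_n$ preserves degrees and $\partial s_n=\theta$, which is (b). Conditions (a) and (c) hold after $C$ is enlarged.
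\end{proof}

We can now count cocycles. The argument is in the spirit of the bounds of Colding and Minicozzi \cite{cm} and of Kleiner \cite{kle} for spaces of harmonic functions, where a volume comparison at a well chosen scale bounds a dimension.

\begin{thm}\label{finite}
Let $R$ be a connected graded domain of type $FP_\infty$ and of finite GK-dimension, with function skew field $D$. Then $U^n(D)$ is a finite dimensional left $D$-space for every $n$.
\end{thm}

\begin{proof}
Let $C$ be the constant of Proposition \ref{cells}. Suppose that $U^n(D)$ contains $h$ elements which are left linearly independent over $D$. We show that $h\leqslant C(C+2)^d$.

By Lemma \ref{point}(c), these elements are represented by cocycles $P_n\to Q\ot D$ of degree $0$. Their values on $B_n$ involve finitely many homogeneous elements of $Q$. Multiply the first tensor factor on the right by a homogeneous common denominator, of degree $u\geqslant0$ say. We obtain cocycles
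$$\xi_1,\dots,\xi_h:P_n\to R\ot D$$
of degree $u$ whose classes in $H^n(\Hom(P,Q\ot D)_u)$ are independent.

By Lemma \ref{goodexist}, there is a good integer $r\geqslant u$. Take $E$, $K$ and $s_l$ as in Proposition \ref{cells}. Since each $P_l$ has finite rank, the complex of $(R,E)$-bimodule maps $L\to Q\ot E$ of degree $u$ is
$$\bigl(E\ot_D\Hom(P,Q\ot D)_u\bigr)^{\oplus N}.$$
Let $\xi_{ij}$ be the cocycle which is $\xi_i$ on the $j$-th summand of $L_n$ and zero on the others. Let $W$ be the left $E$-span of the $\xi_{ij}$. Then $\dim_EW=Nh$, the space $W$ contains no nonzero coboundary, and every $\eta\in W$ maps $L_n$ into $R\ot E$.

Extend $\eta\in W$ to a map $\tilde\eta:K_n\to R\ot E$ which vanishes on $G_{n-1}$. Let $\gamma_1,\dots,\gamma_c$ be the generators of $G_n$, and consider the left $E$-linear map
\begin{equation}\label{eval}
W\to(R_{\rho_n+u}\ot E)^{c},\qquad\eta\mapsto\bigl(\tilde\eta(\partial\gamma_1),\dots,\tilde\eta(\partial\gamma_c)\bigr).
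\end{equation}
Suppose that $\eta$ lies in its kernel. Then $\tilde\eta\partial$ vanishes on $G_n$. It also vanishes on $L_{n+1}$, since $\eta$ is a cocycle. So it vanishes on $K_{n+1}$. Extend $\tilde\eta$ to a map $Q\ot_RK_n\to Q\ot E$. By Proposition \ref{cells}(b),
$$\eta=\tilde\eta(\partial s_n+s_{n-1}\partial)=(\tilde\eta s_{n-1})\partial.$$
Thus $\eta$ is a coboundary, and therefore $\eta=0$. This shows that (\ref{eval}) is injective.

We have $c\leqslant C$ and $\rho_n+u\leqslant(C+1)r$. It follows from (\ref{good}) that
$$Nh\leqslant c\,v(\rho_n+u)\leqslant C(C+2)^dN.$$
Dividing by $N$ completes the proof.
\end{proof}

\section{Twisted Calabi-Yau function skew fields}

We first show that finite dimensionality forces dimension one. Statements of this kind are known for groups (Farrell \cite{fa}) and for Noetherian Hopf algebras \cite[Lemma 3.2]{bz}; see also \cite{yez} for division algebras. We need a version in which $D^e$ is not assumed to be Noetherian or of finite injective dimension.

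\begin{prop}\label{one}
Let $D$ be a division algebra which is of type $FP_\infty$ as a $D$-bimodule. Suppose that $U^i(D)=0$ for $i<m$, and that $U=U^m(D)$ is nonzero and finite dimensional as a left $D$-space. Then $D$ is rigid of dimension $m$.
\end{prop}

\begin{proof}
Let $\PP$ be a resolution of $D$ by finitely generated free bimodules, with $\PP_{-1}=0$. The functor $(-)^\vee=\Hom_{D^e}(-,D^e)$ is a duality on such bimodules. Put $X=\coker(\PP_{m-1}^\vee\to\PP_m^\vee)$. Then $U\subseteq X$, and there is a free resolution
\begin{equation}\label{resX}
0\to\PP_0^\vee\to\cdots\to\PP_m^\vee\to X\to0.
\end{equation}
Let $Y=\Hom_D({}_DU,{}_DD)$, with the bimodule structure $(ayb)(u)=y(ua)b$. Its right dimension equals the left dimension of $U$, and $U\cong\Hom_D(Y_D,D_D)$ as bimodules.

We claim that
\begin{equation}\label{vanish}
\Ext^i_{D^e}(M,D^e)=0\quad\text{for all }i>m\text{ and all }M\text{ of type }FP_\infty.
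\end{equation}
Let $I$ be an injective cogenerator of the category of $D$-bimodules, and put $J=I\ot_DU\cong\Hom_D(Y_D,I_D)$. We have
$$\Hom_{D^e}(-,J)\cong\Hom_{D^e}(-\ot_DY,I),$$
and $-\ot_DY$ is exact and faithful. So $J$ is an injective cogenerator too. The bimodule $I\ot_D(D\ot D)=I\ot D$ is free. Hence (\ref{resX}) shows that $I\ot_DX$ has projective dimension at most $m$. The injective bimodule $J$ embeds in $I\ot_DX$. It is therefore a direct summand, and $\projdim_{D^e}J\leqslant m$. For $M$ of type $FP_\infty$ and $i>m$, we obtain
$$\Hom_{D^e}\bigl(\Ext^i_{D^e}(M,D^e),J\bigr)\cong\Tor_i^{D^e}(J,M)=0.$$
This proves (\ref{vanish}). In particular, $U^i(D)=0$ for $i>m$.

The complex $U\ot_D\PP$ is a resolution of $U$ by finitely generated free bimodules. Hence $U$, $X$ and $X/U$ are of type $FP_\infty$. By (\ref{vanish}), the restriction map
$$\Ext^m_{D^e}(X,D^e)\to\Ext^m_{D^e}(U,D^e)$$
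is surjective. If $m\geqslant1$, its source is $\coker(\PP_1\to\PP_0)=D$, by (\ref{resX}). If $m=0$, its source is $\PP_0$, and it vanishes on the image of $\PP_1$ because $U=\ker(\PP_0^\vee\to\PP_1^\vee)$. In both cases, $\Ext^m_{D^e}(U,D^e)$ is a quotient of the bimodule $D$.

On the other hand, adjunction gives
$$\Hom_{D^e}(U\ot_D\PP,D\ot D)\cong\Hom_{D^e}(\PP,Y\ot D)\cong\PP^\vee\ot_DY.$$
Under these isomorphisms, the inner right action of $D$ becomes the right action on $Y$. So $\Ext^m_{D^e}(U,D^e)\cong U\ot_DY$ as right $D$-spaces. Comparing right dimensions, we find that
$$\dim(U_D)\cdot\dim({}_DU)\leqslant1.$$
Thus $U$ is one dimensional on both sides. For $0\neq u\in U$, the rule $ub=\nu(b)u$ defines an automorphism $\nu$ of $D$, and $U\cong D_\nu$.
\end{proof}

Here is the main theorem of the paper.

\begin{thm}\label{main}
Let $R$ be a connected graded domain of type $FP_\infty$ and of finite GK-dimension, and let $D$ be its function skew field.
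\begin{enumerate}
\item[(a)] The bimodule $D$ is of type $FP_\infty$. Either $D$ is rigid, or $\Ext^i_{D^e}(D,D^e)=0$ for all $i$.
\item[(b)] If $\Htr D<\infty$, then $D$ is rigid.
\item[(c)] The algebra $D$ is twisted CY if and only if its Hochschild dimension is finite. In that case the two dimensions agree.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma \ref{point}(b), Theorem \ref{finite} and Proposition \ref{one}.

(b) Suppose that all the $U^i(D)$ vanish. With $\PP$ as above, put $X_j=\coker(\PP_{j-1}^\vee\to\PP_j^\vee)$. For every $j\geqslant 1$, this bimodule has a resolution of the form (\ref{resX}). Hence $\Ext^j_{D^e}(X_j,D^e)\cong D\neq0$, and so $\Htr D=\infty$.

(c) A twisted CY algebra has finite Hochschild dimension by definition. Conversely, let $m=\projdim_{D^e}D<\infty$. Since $D$ is of type $FP_\infty$, it is homologically smooth. The functor $\Ext^m_{D^e}(D,-)$ is nonzero and right exact, and it commutes with direct sums. So $U^m(D)\neq0$, and $D$ is rigid of dimension $m$ by (a).
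\end{proof}

\begin{cor}\label{graded}
Let $R$ be a connected graded domain of finite global dimension $n$. Assume one of the following:
\begin{enumerate}
\item[(i)] $R$ is left or right Noetherian;
\item[(ii)] $R$ is of type $FP_\infty$, for instance Koszul, and has subexponential growth.
\end{enumerate}
Then the function skew field of $R$ is twisted CY of dimension at most $n-1$.
\end{cor}

\begin{proof}
A one-sided Noetherian connected graded algebra has subexponential growth \cite{sz1}, so (i) implies (ii). Under (ii), the minimal resolution of $\kk$ shows that the Hilbert series of $R$ is the inverse of a polynomial. A rational series with radius of convergence at least $1$ has polynomially bounded coefficients. So $R$ has finite GK-dimension. By Lemma \ref{point}, the function skew field has Hochschild dimension at most $n-1$. Now apply Theorem \ref{main}(c).
\end{proof}

By a \emph{connected filtration} of an algebra $A$, we mean an exhaustive algebra filtration $\kk=F_0\subseteq F_1\subseteq\cdots$ by finite dimensional subspaces. In the next result, $\Gr A$ is allowed to have zero divisors.

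\begin{cor}\label{filtered}
Let $A\neq\kk$ be a domain of finite GK-dimension, with quotient division algebra $D$. Suppose that $A$ has a connected filtration such that $\Gr A$ is of type $FP_\infty$, for instance Noetherian. Then all the conclusions of Theorem \ref{main} hold for $D$. In particular, $D$ is twisted CY if $A$ has finite Hochschild dimension, or if $\Gr A$ has finite global dimension.
\end{cor}

\begin{proof}
The Rees algebra $R=\bigoplus_aF_az^a\subseteq A[z]$ is a connected graded domain, and $R/zR=\Gr A$. If $\Gr A$ is generated in degrees at most $c$, then $F_a\subseteq F_c^a$. Hence $R$ has polynomial growth. Its graded quotient ring is $D[z^{\pm1}]$.

The $R$-module $\Gr A$ has the free resolution $0\to R\xrightarrow{z}R\to\Gr A\to0$. It follows that $\kk$ is of type $FP_\infty$ over $R$, so Theorem \ref{main} applies. It also follows that $R$ has finite global dimension if $\Gr A$ does. In that case $D$ has finite Hochschild dimension, by Lemma \ref{point}. Finally, the exact functor $D\ot_A-\ot_AD$ takes a projective bimodule resolution of $A$ to one of $D$.
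\end{proof}

If $R$ is as in Corollary \ref{graded} and is filtered by degree, then $\Gr R=R$. So the full quotient division algebra of $R$ is twisted CY as well. Van den Bergh's duality theorem \cite[Thm. 1]{v1} now gives the following.

\begin{cor}
Let $R$ be as in Corollary \ref{graded}, and let $D$ be its function skew field or its quotient division algebra. There are an integer $m$ and an automorphism $\nu$ of $D$ such that
$$\HH^i(D,M)\cong\HH_{m-i}(D,D_\nu\ot_DM)$$
for all $i$ and all $D$-bimodules $M$.
\end{cor}

\section{Relation with homological integrals, and examples}

For a Hopf algebra, the bimodules $U^i(D)$ control the homological integrals. This explains why Theorem \ref{main} is the birational counterpart of the AS-Gorenstein condition.

\begin{prop}\label{hopf}
Let $H$ be a Hopf algebra with bijective antipode $S$. Assume that $H$ is a left and right Ore domain with quotient division algebra $D$, and that ${}_H\kk$ is of type $FP_\infty$. Then
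$$\dim_\kk\Ext^i_H(\kk,H)\leqslant\dim{}_DU^i(D)\quad\text{for all }i.$$
\end{prop}

\begin{proof}
For an $H$-bimodule $M$, let $M_{\ad}$ denote $M$ with the action $h\cdot y=\sum h_1yS(h_2)$. Then $\Ext^i_{H^e}(H,M)\cong\Ext^i_H(\kk,M_{\ad})$, naturally in $M$ \cite[Sec. 2]{bz}. Since $D$ is flat over $H$ and $\kk$ is of type $FP_\infty$,
$$U^i(D)\cong\Ext^i_H\bigl(\kk,(D\ot D)_{\ad}\bigr)\cong\Ext^i_H\bigl(\kk,(H\ot D)_{\ad}\bigr)\ot_HD.$$
Here $H$ acts on the right of $H\ot D$ through the first factor.

The map $x\ot q\mapsto\sum x_1\ot qS(x_2)$ is an isomorphism from the free left $H$-module $H\ot D$ to $(H\ot D)_{\ad}$. Its inverse is $x\ot q\mapsto\sum x_1\ot qS^2(x_2)$. Put $T=\Ext^i_H(\kk,H)$. We obtain a left $D$-linear isomorphism $U^i(D)\cong(T\ot D)\ot_HD$, where
$$(y\ot q)h=\sum yh_1\ot qS^2(h_2).$$
The submodule $T\ot H$ is isomorphic, through $\mathrm{id}\ot S^{-2}$, to $T\ot H$ with the diagonal action. So it is free, and in particular torsion-free. Every element of $T\ot D$ is carried into $T\ot H$ by left multiplication of the second factor by a nonzero element of $H$. Hence $T\ot D$ is torsion-free, and it embeds in $U^i(D)$.
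\end{proof}

Thus, if $H$ also satisfies the hypotheses of Corollary \ref{filtered}, then $\Ext^*_H(\kk,H)$ has total dimension at most one. This is the one dimensionality of the homological integral, which for $U(\mathcal D,\lambda)$ was obtained in \cite{yz} from an explicit Koszul complex.

Without a Hopf structure, duality need not extend from $D$ back to $R$.

\begin{eg}
The generic algebras of Rogalski and Sierra \cite{rs} are Noetherian connected graded domains of global dimension $4$ which are not AS-Gorenstein. So they are not twisted CY. Therefore the function skew field in Corollary \ref{graded} cannot be replaced by the algebra $R$.
\end{eg}

Homological smoothness alone does not imply the twisted CY property, even for the quotient division algebra of an Ore domain.

\begin{eg}
Let $G=\langle a,t\mid tat^{-1}=a^2\rangle$ and $H=\kk G$. The group $G$ is solvable and left orderable, so $H$ is an Ore domain. Let $D$ be its quotient division algebra. Lyndon's resolution $0\to H\to H^2\to H\to\kk\to0$ \cite{ly} shows that $H$, and hence $D$, is homologically smooth. The Fox derivatives of the relation give
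$$\Ext^2_H(\kk,H)\cong H\big/\bigl((t-1-a)H+(1-a^2)H\bigr).$$

Let $G$ act on $\ZZ[1/2]$ by $a(x)=x+1$ and $t(x)=2x$. It acts on the right of the functions $\ZZ[1/2]\to\kk$ by $(fg)(x)=f(g(x))$. The characteristic function $f$ of $2\ZZ$ satisfies $ft=f+fa$ and $fa^2=f$. The functions $ft^j$, $j\in\ZZ$, are linearly independent. So $\Ext^2_H(\kk,H)$ has the infinite dimensional quotient $fH$. By Proposition \ref{hopf}, the bimodule $U^2(D)$ is infinite dimensional, and $D$ is not twisted CY. Here $H$ has exponential growth.
\end{eg}

\begin{rem}
Two questions are left open. The first is whether the vanishing alternative in Theorem \ref{main}(a) can occur. The second is whether Corollary \ref{filtered} holds for every homologically smooth affine domain of finite GK-dimension, with no hypothesis on $\Gr A$.
\end{rem}

\end{document}
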